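\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[left=1.2in,top=.9in,right=1.2in,bottom=.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XX}{\mathscr{X}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[Local-global principle for norm groups]
{Local-global principle for norm groups of central simple algebras over
function fields of curves over higher local fields}
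\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be the function field of a curve over an $m$-dimensional local field
whose last residue field has characteristic $p$, and $D$ a central simple
$F$-algebra of period prime to $p$. We prove that for $q \geq m$, an element
of the Milnor group $K_q(F)$ whose cup product with $D$ vanishes is a sum of
norms from splitting fields of $D$. The bound on $q$ is sharp. The case
$q = m = 1$ is the theorem of Parimala, Preeti and Suresh on reduced norms.
We also prove a Hasse principle for the norms in $K_m(F)$ from the common
splitting fields of finitely many such algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an $m$-dimensional local field. This means that there are fields
$K = k_m, \dots, k_0$ such that $k_0$ is finite and each $k_i$ with $i \geq 1$ is complete
for a discrete valuation with residue field $k_{i-1}$. Let $p$ be the
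characteristic of $k_0$ and $F$ a function field in one variable over $K$. We
write $K_q(F)$ for the Milnor $K$-groups of $F$. For a finite subgroup $B$ of
$\Br(F)$, let $N_q(B) \subseteq K_q(F)$ be the subgroup generated by the norms
from all finite extensions of $F$ which split $B$. This is the norm group, in
the sense of Kato and Kuzumaki (\cite{KK}), of a product of Severi--Brauer
varieties. If $B$ is generated by the class of an algebra $D$, we write
$N_q(D)$. Thus $N_0(D) = {\rm ind}(D)\Z$ and $N_1(D)$ is the group of reduced
norms from $D$. Every $\xi \in N_q(D)$ satisfies $D \cdot \xi = 0$ in Galois
cohomology, and one asks for the converse.

For algebras of prime index the converse is due to Merkurjev and Suslin
(\cite[12.2]{MS} for $q = 1$, and \cite{MS2} for all $q$ in characteristic
zero). For arbitrary index it depends on the field. If $m = q = 0$, it is the
equality of period and index over a global field. Parimala, Preeti and Suresh
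(\cite{PPS}) proved it for $m = q = 1$ and $D$ of period prime to $p$, and deduced
the Hasse principle for $SL_1(D)$ conjectured in (\cite{CTPS}). Further results
for $q = 1$ concern henselian fields (\cite{Hu}, \cite{HW}) and the Hasse
principle over other semi-global fields (\cite{Sur}). Recently Matsukawa
(\cite{Ma}) proved the converse for $q = 2$ over $3$-dimensional local fields.

The purpose of this paper is to extend the theorem of (\cite{PPS}) to curves over local
fields of any dimension. Our main result is the following (\ref{main_theorem}).

\begin{theorem}
\label{thm}
Let $K$ be an $m$-dimensional local field, $m \geq 1$, and $F$ a function field in
one variable over $K$. Let $D$ be a central simple algebra over $F$ of period $e$
prime to $p$. Let $q \geq m$ and $\xi \in K_q(F)$. If
$D \cdot \xi = 0 \in H^{q+2}(F, \mu_e^{\otimes (q+1)})$, then $\xi \in N_q(D)$.
\end{theorem}

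For every $q < m$ there is a counterexample (\ref{sharp}). For $q = m = 2$
the theorem determines the image of the reduced norm
$K_2(D) \to K_2(F)$ (\ref{K2}).

The corresponding Hasse principle holds for several algebras at once
(\ref{hasse}). A discrete valuation of $F$ is called divisorial if it is given by
a codimension one point of a regular projective model of $F$ over the discrete
valuation ring of $K$.

\begin{theorem}
\label{thm2}
Let $K$ and $F$ be as in (\ref{thm}), $B$ a finite subgroup of $\Br(F)$ of order
prime to $p$ and $\xi \in K_m(F)$. If $\xi \in N_m(B_{F_\nu})$ for every
divisorial discrete valuation $\nu$ of $F$, then $\xi \in N_m(B)$.
\end{theorem}

This also strengthens (\cite{PPS}) for $p$-adic curves. Over the function field of
such a curve, an element which is a reduced norm from each of finitely many algebras
of period prime to $p$ is a product of norms from fields splitting all of them
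(\ref{simultaneous}). As in (\cite{PPS}), algebras of period divisible by $p$ are
excluded. Our proof uses tameness throughout and says nothing about them.

The plan of the proof is as follows. As in (\cite{PPS}), we choose
local solutions at the nodal points of a regular model, extend them along the
components of the special fibre, and patch by the method of Harbater, Hartmann and
Krashen (\cite{HHK}). The argument of (\cite{PPS}) lowers the index by one extension
of prime degree at a time. An element of $K_m(F)$ is a sum of symbols and need not be
a norm from any such extension, and we proceed differently. We collect all the ways of
writing classes as sums of norms from splitting fields into an abelian group, the
group of \emph{presentations}, and prove an approximation theorem for presentations
(\ref{approximation}). The induction is on the dimension of $K$. Passing to a
component of the special fibre lowers this dimension and adds a Laurent series variable.
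We therefore treat all the fields $F((t_1))\cdots((t_s))$ together. The induction
starts with a global field and $m$ variables, where we use the Chebotarev
density theorem and reciprocity. The theorem of (\cite{PPS}) is not assumed.

The paper is organized as follows. In \S\ref{prelim} we describe the Galois groups of
iterated Laurent series fields. Presentations are introduced in \S\ref{pres}.
In \S\ref{local} we prove the analogue of (\ref{thm}) for $(m+1)$-dimensional local
fields, and in \S\ref{global} the approximation theorem over global fields.
In \S\ref{rings} and \S\ref{patching} we prepare the patching argument, and in
\S\ref{choice} we carry out the induction. The main results are deduced in \S\ref{main}.

\section{Preliminaries}
\label{prelim}

For Galois cohomology and Milnor $K$-theory we refer to (\cite{GS}), and for class field
theory to (\cite{NSW}). Let $E$ be a field and $G_E$ its absolute Galois group. If $n$ is
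invertible in $E$, the norm residue theorem (\cite{MS}, \cite{Vo}) identifies $K_q(E)/n$
with $H^q(E, \mu_n^{\otimes q})$, and norms with corestrictions. The class of
$a \in E^*$ in $H^1(E, \mu_n)$ is written $(a)$. The $K$-groups and the cohomology of an
\'etale algebra are the products of those of its factors.

The groups $N_q(B)$ form an ideal of $K_*(E)$. For any extension $E'/E$, the
group $N_q(B)$ maps into $N_q(B_{E'})$.

\begin{lemma}
\label{primary}
Let $B \subset \Br(E)$ be a finite subgroup whose order is invertible in $E$, with
primary components $B_\ell$. An element $\xi \in K_q(E)$ lies in $N_q(B)$ if and only if,
for every prime $\ell$ dividing $|B|$ and every large power $n$ of $\ell$, its class in
$H^q(E, \mu_n^{\otimes q})$ is a sum of corestrictions from finite separable
extensions splitting $B_\ell$.
\end{lemma}

\begin{proof}
The condition is necessary, since the maximal separable subextension of a finite splitting field
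of $B$ also splits $B$. Suppose that it holds. Taking successive maximal subfields, we see
that $B_\ell$ is split by a separable extension of $\ell$-power degree. Hence
$nK_q(E) \subseteq N_q(B_\ell)$ for large $n$, and $\xi \in N_q(B_\ell)$. This is trivially
true if $B_\ell = 0$. Every splitting field of $B_\ell$ has an extension of degree prime
to $\ell$ which splits $B$. So the order of $\xi$ in $K_q(E)/N_q(B)$ is finite and prime to
every $\ell$.
\end{proof}

From here to the end of \S\ref{choice} we use the following notation: \\
$\bullet$ $m \geq 1$ is an integer and $\ell \neq p$ are primes, \\
$\bullet$ $e$ is a fixed power of $\ell$, and $n$ denotes any power of $\ell$ divisible by $e$, \\
$\bullet$ all fields have characteristic different from $\ell$, and all higher local fields
have last residue characteristic $p$.

A continuous homomorphism of profinite groups is called an \emph{$\ell$-equivalence} if it is
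surjective and its kernel has order prime to $\ell$. For such a homomorphism, inflation is
an isomorphism on cohomology with $\ell$-primary coefficients.

For $s \geq 0$, let $E_s = E((t_1))\cdots((t_s))$, with its valuation of rank $s$. Let
$\widetilde{E}_s$ be the extension generated by a separable closure $E^{\rm sep}$ of $E$ and
compatible systems of $\ell$-power roots of the $t_i$. Put
$$\GG_s(E) = \Gal(\widetilde{E}_s/E_s) = \Z_\ell(1)^s \rtimes G_E.$$
An extension $E'/E$ gives a homomorphism $\GG_s(E') \to \GG_s(E)$. It is defined up to
conjugation, which affects none of the constructions below.

Let $\Lambda$ be a complete discretely valued field with residue field $\Lambda_0$. A parameter of
$\Lambda$ gives an $\ell$-equivalence $G_\Lambda \to \GG_1(\Lambda_0)$, and hence an
$\ell$-equivalence
\begin{equation}
\label{shift}
\GG_s(\Lambda) \to \GG_{s+1}(\Lambda_0).
\end{equation}
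This is compatible with extensions of $\Lambda$ having the same parameter. In particular
$G_{E_s} \to \GG_s(E)$ is an $\ell$-equivalence, and the split residue sequences give
\begin{equation}
\label{decomposition}
H^q(\GG_s(E), \mu_n^{\otimes r}) = \bigoplus_{J \subseteq \{1, \dots, s\}}
H^{q - |J|}(E, \mu_n^{\otimes (r - |J|)}) \cdot t_J,
\end{equation}
where $t_J$ is the product of the $(t_i)$, $i \in J$. The same holds with $-t_i$ in place of $t_i$.

Let $K_m(E, s) \subseteq K_m(E_s)$ be the subgroup of the sums $\sum \xi_J \cdot t_J$ with
$\xi_J \in K_{m - |J|}(E)$. An element of this group has a class in
$H^m(\GG_s(E), \mu_n^{\otimes m})$ for every $n$, which we denote by the same letter.
Given an element of $K_m(\Lambda, s)$, write the entries of its symbols as units times powers of
the parameter, expand, and reduce the units. This gives an element of
$K_m(\Lambda_0, s+1)$ with the same classes under (\ref{shift}).

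By a \emph{monomial} we mean an element $a\, t_1^{\gamma_1} \cdots t_s^{\gamma_s}$ of
$\widetilde{E}_s^*$ with $a \in E^{\rm sep}$ and $\gamma_i \in \Z[1/\ell]$. The monomials form a
Galois stable complement to the principal units. Hence any finite subextension $M$ of
$\widetilde{E}_s/E_s$ contains monomials $y_1, \dots, y_s$ whose values form a basis of the
value group of $M$. We call these a \emph{system of coordinates} of $M$.

\begin{lemma}
\label{open_subgroup}
Let $X$ be a finite $\GG_s(E)$-set. There is an \'etale $E$-algebra $L$ with isomorphisms
$$H^m(\GG_s(E'), \mu_n^{\otimes m}[X]) \simeq \bigoplus_{J \subseteq \{1, \dots, s\}}
H^{m - |J|}(L \otimes_E E', \mu_n^{\otimes (m - |J|)}),$$
natural in the field extension $E'/E$.
\end{lemma}

\begin{proof}
We may assume that $X = \GG_s(E)/U$. Let $M$ be the fixed field of $U$ and $L$ its residue field.
The field $\widetilde{E}_s$ is generated over $M$ by $E^{\rm sep}$ and the $\ell$-power roots of a
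system of coordinates of $M$. This gives an isomorphism $U \simeq \GG_s(L)$ over $G_E$. Since
$\GG_s(E') = \GG_s(E) \times_{G_E} G_{E'}$, the orbits of $\GG_s(E')$ in $X$ correspond to the
factors $L'$ of $L \otimes E'$, and have stabilizers $\GG_s(L')$. Now apply Shapiro's lemma
and (\ref{decomposition}).
\end{proof}

We shall also need an elementary fact.

\begin{lemma}
\label{tensors}
Let $V_1, \dots, V_m$ be abelian groups and $f$ a homomorphism from
$V_1 \otimes \cdots \otimes V_m$ to a finite cyclic $\ell$-group. Then $\ker f$ is generated by
the pure tensors which it contains.
\end{lemma}

\begin{proof}
Suppose that $m = 2$, and let $W$ be the subgroup generated by the pure tensors in $\ker f$.
The image of $f$ is generated by a single value $f(a \otimes b)$. Since the multiples of
$a \otimes b$ are pure, it suffices to show that every $x \otimes y$ lies in
$W + \Z(a \otimes b)$. Write $x = x' + ia$ and $y = y' + jb$ with
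$f(x' \otimes b) = f(a \otimes y') = 0$. Then $x \otimes y \equiv x' \otimes y' + ij(a \otimes b)$
modulo $W$. Choose $k$ with $f(x' \otimes y') = -k f(a \otimes b)$. Then
$(x' + ka) \otimes (y' + b) \in W$, so that $x' \otimes y' \equiv -k(a \otimes b)$ modulo $W$.

For $m > 2$, this case shows that $\ker f$ is generated by elements $x \otimes y$ with $x \in V_1$
and $y \in V_2 \otimes \cdots \otimes V_m$. Apply induction to $f(x \otimes -)$.
\end{proof}

\section{Presentations}
\label{pres}

Let $G$ be a profinite group acting continuously on $\Z_\ell(1)$, and $B$ a finite family of classes in
$H^2(G, \mu_e)$. A finite $G$-set $X$ is called \emph{splitting} if $B$ restricts to zero on the
stabilizer of every point of $X$. Let $H \to G$ be a continuous homomorphism. We equip $H$ with the
pullbacks of the action and of $B$. Put
$$h_H(X) = H^m(H, \mu_n^{\otimes m}[X]).$$
This is a covariant functor of $X$. Define $Z_n(H/G)$ as the cokernel of
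$$\partial : \bigoplus_{f : X' \to X} h_H(X') \to \bigoplus_X h_H(X), \qquad
\theta \mapsto (X, f_*\theta) - (X', \theta),$$
where $X$ and $X'$ run over the splitting $G$-sets and $f$ over the $G$-maps. The elements of
$Z_n(G) = Z_n(G/G)$ are called \emph{presentations}. The maps from the sets $X$ to a point induce
$$\Phi : Z_n(H/G) \to H^m(H, \mu_n^{\otimes m}).$$
By Shapiro's lemma, $\Phi(Z_n(G))$ is generated by the corestrictions from the open subgroups on
which $B$ vanishes. There are natural maps $Z_n(G) \to Z_n(H/G) \to Z_n(H)$, and reduction maps from
$Z_{n'}$ to $Z_n$ when $n$ divides $n'$. They all commute with $\Phi$.

\begin{lemma}
\label{comparison}
If the kernel of $H \to G$ has order prime to $\ell$, then $Z_n(H/G) \to Z_n(H)$ is bijective.
If $H \to G$ is an $\ell$-equivalence, then $Z_n(G) \to Z_n(H)$ is bijective.
\end{lemma}

\begin{proof}
Let $H'$ be an open subgroup of $H$ on which $B$ vanishes. Then $B$ vanishes on the image of $H'$ in
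$G$, and hence on an open subgroup of $G$ containing this image. Thus every splitting $H$-set $Y$ has
an $H$-map $i$ to a splitting $G$-set $X$. For $\theta \in h_H(Y)$, the class of $(X, i_*\theta)$ in
$Z_n(H/G)$ is independent of $i$, since two maps $Y \to X$ and $Y \to X'$ factor through the splitting
$G$-set $X \times X'$. This defines an inverse to the first map. For an $\ell$-equivalence we have in addition
$h_G(X) = h_H(X)$ for every finite $G$-set $X$.
\end{proof}

Now let $G = \GG_m(E)$, so that the number of variables equals the cohomological degree. Finite $G$-sets
correspond to \'etale $E_m$-algebras split by $\widetilde{E}_m$. By (\ref{decomposition}), each
$\alpha \in B$ has the form
\begin{equation}
\label{alpha}
\alpha = \beta + \sum_i \chi_i \cdot (t_i) + \sum_{i < j} a_{ij} \cdot (t_i) \cdot (t_j)
\end{equation}
with $\beta \in H^2(E, \mu_e)$, $\chi_i \in H^1(E, \Z/e)$ and $a_{ij} \in H^0(E, \mu_e^{\otimes -1})$.
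Let $A$ be an \'etale $E$-algebra and $v = (v_1, \dots, v_m) \in (A^*)^m$. Let
$\alpha(v) \in H^2(A, \mu_e)$ be obtained from (\ref{alpha}) by substituting $v_i$ for $t_i$. We say that
$v$ is a \emph{zero of $B$} if $\alpha(v) = 0$ for all $\alpha \in B$.

For a power $r$ of $\ell$ divisible by $e$, put
$$M_r = (A \otimes_E E_m)[x_1, \dots, x_m]/(x_1^r - t_1/v_1, \dots, x_m^r - t_m/v_m).$$
The restriction of $\alpha$ to $M_r$ is the image of $\alpha(v)$ under the injection
$H^2(A, \mu_e) \to H^2(M_r, \mu_e)$. So $M_r$ splits $B$ if and only if $v$ is a zero of $B$. In this case we
define
$$[A, v] = (M_r, \{-x_1, \dots, -x_m\}) \in Z_n(G).$$
For a simple radical extension given by $x^r = y$, the norm of $-x$ is $-y$. By the projection formula,
$[A, v]$ is therefore independent of $r$ and
\begin{equation}
\label{phi}
\Phi[A, v] = \cores_{A/E} \{-t_1/v_1, \dots, -t_m/v_m\}.
\end{equation}
The class $[A, v]$ is additive with respect to products of algebras and compatible with extensions of $E$.
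Taking $r = e$, we see that it depends only on the $v_i$ modulo $en$-th powers.

\begin{lemma}
\label{generation}
Every element of $Z_n(\GG_m(E))$ has the form $[A, v]$.
\end{lemma}

\begin{proof}
Since the group is killed by $n$, it suffices to show that these classes generate it. Let $M$ be a finite
subextension of $\widetilde{E}_m/E_m$ splitting $B$, with residue field $L$. The members of a system of
coordinates of $M$ may be multiplied by arbitrary elements of $L^*$. By multilinearity and the proof of
(\ref{open_subgroup}), it follows that $H^m(M, \mu_n^{\otimes m})$ is generated by the symbols
$\{-y_1, \dots, -y_m\}$, where $y$ runs over the systems of coordinates of $M$.

Fix such a system and write $t_i = v_i \prod_j y_j^{c_{ij}}$ with $v_i \in L^*$. The determinant of
$C = (c_{ij})$ is a power of $\ell$ up to sign. Form $M_r$ from $(L, v)$, with $r$ so large that $rC^{-1}$ is
integral. Then $M$ embeds in $M_r$, each $y_j$ going to the product of powers of the $x_i$ given by $rC^{-1}$.
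In particular $v$ is a zero of $B$.

Since $\{a, -a\} = 0$, a monomial change of variables in $GL_m(\Z)$ changes $\{-y_1, \dots, -y_m\}$ only by a
sign, and similarly for the $x_i$. After such changes we have $y_i = x_i^{d_i}$ for all $i$, by the theory of
elementary divisors. Hence
$$N_{M_r/M}\{-x_1, \dots, -x_m\} = \pm \{-y_1, \dots, -y_m\},$$
and $(M, \{-y_1, \dots, -y_m\}) = \pm [L, v]$ in $Z_n(\GG_m(E))$.
\end{proof}

\section{Local fields}
\label{local}

In this section we prove the local form of (\ref{thm}). For $m \leq 2$ and a single class it is known
(\cite{PPS}, \cite{Ma}).

\begin{prop}
\label{local_theorem}
Let $\Lambda$ be an $(m+1)$-dimensional local field, $B$ a finite family in $H^2(\Lambda, \mu_e)$ and
$\xi \in H^m(\Lambda, \mu_n^{\otimes m})$. Suppose that $B$ generates a cyclic group or that $m = 1$. If
$\alpha \cdot \xi = 0 \in H^{m+2}(\Lambda, \mu_e^{\otimes (m+1)})$ for all $\alpha \in B$, then
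$\xi \in \Phi(Z_n(G_\Lambda))$.
\end{prop}

\begin{proof}
By (\ref{shift}) and (\ref{comparison}), we may replace $G_\Lambda$ by $\GG_m(\kappa)$, where $\kappa$ is a
$1$-dimensional local field. By (\ref{decomposition}),
$$H^{m+2}(\GG_m(\kappa), \mu_e^{\otimes (m+1)}) = H^2(\kappa, \mu_e) \cdot \{t_1, \dots, t_m\} \simeq \Z/e.$$
Let $V_i = \kappa^* t_i^{\Z}$. The symbol map from $V_1 \otimes \cdots \otimes V_m$ to
$H^m(\GG_m(\kappa), \mu_n^{\otimes m})$ is surjective. By (\ref{tensors}), which is not needed if $m = 1$, we may
assume that
$$\xi = \{(-t_1)^{d_1}/u_1, \dots, (-t_m)^{d_m}/u_m\}, \qquad u_i \in \kappa^*.$$
Adding multiples of $n$, we may assume that $d_i > 0$.

For any $d \geq 1$, a nonzero element $u$ of a local field is, modulo $n$-th powers, a norm from some separable field
extension of degree $d$. It is enough to check this for $d$ prime. If $d \neq \ell$, any extension of degree $d$ will do.
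If $d = \ell$ divides the valuation of $u$, take the unramified extension. In the remaining case adjoin a root of
$X^\ell + u$.

We can therefore find separable field extensions $\kappa = L_0 \subseteq \cdots \subseteq L_m = L$ and
$v_i \in L_i^*$ with $[L_i : L_{i-1}] = d_i$ and $N_{L_i/L_{i-1}}(v_i) \equiv u_i$ modulo $n$-th powers. By the
projection formula,
$$\xi = \cores_{L/\kappa}\{-t_1/v_1, \dots, -t_m/v_m\}.$$
Since $\{t_i/v_i, -t_i/v_i\} = 0$ and ${\rm cd}_\ell(L) = 2$, for $\alpha \in B$ we get
$$0 = \alpha \cdot \xi = \cores_{L/\kappa}(\alpha(v)) \cdot \{t_1, \dots, t_m\}.$$
Corestriction is injective on the Brauer group of a local field. So $v$ is a zero of $B$ and $\xi = \Phi[L, v]$.
\end{proof}

\section{Global fields}
\label{global}

Throughout this section we fix the following data: \\
$\bullet$ $\kappa$ a global field of characteristic $p$, \\
$\bullet$ $B$ a finite family in $H^2(\GG_m(\kappa), \mu_e)$, with members written as in (\ref{alpha}), \\
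$\bullet$ $\kappa'/\kappa$ a separable extension splitting all the classes $\beta$, of degree $c \geq 2$ a power of $\ell$, \\
$\bullet$ $\Omega/\kappa$ the abelian extension generated by $\mu_n$ and the cyclic extensions attached to all the
characters $\chi_i$.

The field $\kappa$ and its completions have cohomological $\ell$-dimension $2$. Over any of these fields, a class
$\xi$ of degree $m$ is therefore determined by coordinates $\xi_0 \in \Z/n$, $\xi_i \in H^1(\mu_n)$ and
$\xi_{ij} \in H^2(\mu_n^{\otimes 2})$, $i < j$. We use (\ref{decomposition}) with the $-t_i$, and choose the signs so that
the class (\ref{phi}) has coordinates
$$\xi_0 = \dim A, \qquad \xi_i = \cores(v_i), \qquad \xi_{ij} = \cores((v_i) \cdot (v_j)).$$
The first lemma adapts the approximation of polynomials in (\cite[Lemma 3.1]{PPS}).

\begin{lemma}
\label{correction}
Let $S$ be a finite set of places of $\kappa$ outside which all the classes $\beta$ are locally trivial. Let
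$u \in \kappa^*$ be an $n$-th power at the places of $S$, with $\chi_j \cdot (u) = 0$ for a given index $j$ and all members of $B$.
Then there exists $z \in Z_n(\GG_m(\kappa))$ such that \\
$\bullet$ $z$ maps to zero in $Z_n(\GG_m(\kappa_\nu))$ for all $\nu \in S$, \\
$\bullet$ the coordinate of $\Phi(z)$ with index $j$ is $(u)$, and all other coordinates are zero.
\end{lemma}

\begin{proof}
Multiplying by an $n$-th power, we may assume that $u$ is as close to $1$ as we wish at the places of $S$. For
$\nu \in S$, choose a generator $y_\nu$ of the algebra $\kappa' \otimes \kappa_\nu$ which has norm $u$ and is an $en$-th power.
A general element of norm $u$ near $u^{1/c}$ will do. At each of the finitely many $\nu \notin S$ where $u$ is not a
unit, choose a generator $y_\nu$ of the split algebra $\kappa_\nu^c$ which has norm $u$ and is close to $(u, 1, \dots, 1)$.
Let $\nu_0$ be a further place, totally split in $\Omega$.

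By strong approximation, there is a monic polynomial of degree $c$ over $\kappa$, with constant term $(-1)^c u$, which is close to
the characteristic polynomials of the $y_\nu$ and integral at all remaining places except $\nu_0$. Let $A = \kappa[y]$ be the
\'etale algebra which it defines. By Krasner's lemma, $A$ has the chosen completions and $y$ is close to each $y_\nu$. Moreover
$y$ is a unit above all remaining places except $\nu_0$. Hence $\beta$ and $\chi_j \cdot (y)$ vanish at every place of $A$,
and so vanish over $A$. Thus $v = (1, \dots, y, \dots, 1)$, with $y$ in position $j$, and $(1, \dots, 1)$ are zeros of $B$. Take
$z = [A, v] - [A, (1, \dots, 1)]$.
\end{proof}

\begin{prop}
\label{global_theorem}
Let $\xi \in H^m(\GG_m(\kappa), \mu_{cn}^{\otimes m})$. Suppose that for every place $\nu$ of $\kappa$ we are given
$z_\nu \in Z_{cn}(\GG_m(\kappa_\nu))$ with $\Phi(z_\nu) = \xi$. Let $S$ be a finite set of places. Then there exists
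$z \in Z_n(\GG_m(\kappa))$ such that, modulo $n$, we have $\Phi(z) = \xi$ and $z$ maps to $z_\nu$ for all $\nu \in S$.
\end{prop}

\begin{proof}
Enlarge $S$ so that it is nonempty and so that, outside $S$, the extension $\Omega/\kappa$ and the classes $\xi_i$ are
unramified and the classes $\beta$ and $\xi_{ij}$ are locally trivial. By (\ref{generation}), write
$z_\nu = [A_\nu, v_\nu]$ for $\nu \in S$. The dimensions of the $A_\nu$ are all congruent to $\xi_0$ modulo $cn$. Adjoining
$n$ copies of $(\kappa' \otimes \kappa_\nu, (1, \dots, 1))$ raises the dimension by $cn$ and does not change the class in $Z_n$.
From now on we work modulo $n$, and we may assume that the $A_\nu$ have the same positive dimension.

By weak approximation and Krasner's lemma, there is a separable field extension $A/\kappa$ with
$A \otimes \kappa_\nu = A_\nu$ for $\nu \in S$ which is totally ramified at some place outside $S$. Then $A$ and $\Omega$ are
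linearly disjoint. Let $S_A$ be the set of places of $A$ above $S$. We construct successively $v_1, \dots, v_m \in A^*$ and distinct
places $w_1, \dots, w_m \notin S_A$ such that \\
1) $v_j/v_{\nu, j}$ is an $en$-th power in $A_\nu$ for $\nu \in S$, and $v_j$ is an $en$-th power at $w_1, \dots, w_{j-1}$, \\
2) outside $S_A$, the divisor of $v_j$ is congruent to $w_j$ modulo $en$, \\
3) $w_j$ is totally split in $\Omega_j = A\Omega(\sqrt[n]{v_1}, \dots, \sqrt[n]{v_{j-1}})$.

Suppose that this has been done for the indices less than $j$. Let $x$ be the id\`ele of $A$ with components $v_{\nu, j}$ above
$S$ and $1$ elsewhere. Let $H/A$ be the maximal abelian extension of exponent dividing $en$ which is unramified outside
$S_A \cup \{w_1, \dots, w_{j-1}\}$. It is finite. By class field theory, a place $w_j$ admits an element $v_j$ with 1) and 2) as soon as
its Frobenius in $H$ is the inverse of the Artin symbol of $x$. By the Chebotarev density theorem, we can also achieve 3),
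provided that this Artin symbol is trivial on $H \cap \Omega_j$.

By 2) for the earlier indices,
$$\Gal(\Omega_j/A) = \mu_n^{j-1} \rtimes \Gal(\Omega/\kappa).$$
A character of this group of $\ell$-power order thus has the form
$\varphi = \psi + \sum_{i < j} a_i \cdot (v_i)$, where $\psi \in H^1(\kappa, \Z/n)$ is a character of $\Gal(\Omega/\kappa)$ and
$a_i \in H^0(\kappa, \mu_n^{\otimes -1})$. By 1) and the equalities $\Phi(z_\nu) = \xi$, its value on $x$ is
$$\sum_{w \in S_A} \inv_w(\varphi \cdot (x_w)) =
\sum_{\nu \in S} \inv_\nu \Big(\psi \cdot \xi_j + \sum_{i < j} a_i \cdot \xi_{ij}\Big).$$
The class on the right lies in $\Br(\kappa)$ and is locally trivial outside $S$. So the sum is zero by reciprocity, and the
construction is complete.

By 1), 2) and 3), the classes $\chi_i \cdot (v_j)$ for all $i, j$, and $(v_i) \cdot (v_j)$ for $i < j$, are locally trivial outside
$S_A$. Hence $\alpha(v)$ is locally trivial outside $S_A$ for every $\alpha \in B$. It is trivial at $S_A$ by 1). Thus $v$ is a zero of
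$B$, and $[A, v]$ maps to $z_\nu$ for $\nu \in S$.

It remains to consider $\xi' = \xi - \Phi[A, v]$, which vanishes at the places of $S$. We have $\xi'_0 = 0$. The classes
$\xi'_{ij}$ are locally trivial everywhere. The group of such classes in $H^2(\kappa, \mu_n^{\otimes 2})$ is dual, by Poitou--Tate duality, to
the group of everywhere locally trivial classes in $H^1(\kappa, \mu_n^{\otimes -1})$. The latter is zero because $\kappa(\mu_n)/\kappa$ is
cyclic. So $\xi'_{ij} = 0$. Finally $\chi_j \cdot \xi'_j$ is locally trivial everywhere, and hence zero. Applying (\ref{correction}) to
each $\xi'_j$ and adding the resulting presentations to $[A, v]$, we obtain $z$.
\end{proof}

\section{Two dimensional regular local rings}
\label{rings}

In this section and the next we fix the following data: \\
$\bullet$ $K$ a $d$-dimensional local field with $1 \leq d \leq m$, and $s = m - d$, \\
$\bullet$ $F$ a function field in one variable over $K$, \\
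$\bullet$ $\XX$ a regular projective model of $F$ over the discrete valuation ring of $K$, whose reduced special fibre $X_0$
is a union of regular curves with normal crossings.

Let $P$ be a closed point of $\XX$, with residue field $\kappa(P)$, and let $\pi, \delta$ be a regular system of parameters at $P$.
Let $R_P^h$ be the henselization of the local ring at $P$ and $F_P^h$ its field of fractions. Let $F_P$ be the field of fractions of the
completed local ring, and $F_{P, \pi}$ and $F_{P, \delta}$ the completions of $F_P$ at $\pi$ and $\delta$. The last two fields are
$(d+1)$-dimensional local fields.

Adjoining the $\ell$-power roots of $\pi$ and $\delta$ to the strict henselization, we get a Galois covering of
$R_P^h[1/\pi\delta]$ with group $\GG_2(\kappa(P))$. This gives a homomorphism
$$\GG_s(F_P^h) \to Q_P := \GG_{s+2}(\kappa(P)).$$

\begin{lemma}
\label{monomial}
The composite homomorphisms $\GG_s(F_{P, \pi}) \to Q_P$ and $\GG_s(F_{P, \delta}) \to Q_P$ are $\ell$-equivalences. A class in
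$H^q(\GG_s(F_P^h), \mu_n^{\otimes r})$ whose components in (\ref{decomposition}) come from the \'etale cohomology of
$R_P^h[1/\pi\delta]$ is the inflation of a unique class of $Q_P$.
\end{lemma}

\begin{proof}
The first assertion follows by applying (\ref{shift}) twice, and it implies the uniqueness. By absolute purity (\cite{Ri}), the
cohomology of the strict henselization with $\pi\delta$ inverted is generated by $(\pi)$ and $(\delta)$. So the covering above is
acyclic for $\ell$-primary coefficients, and the cohomology of $R_P^h[1/\pi\delta]$ is that of $\GG_2(\kappa(P))$.
\end{proof}

\begin{lemma}
\label{two_branches}
For $q \geq 2$, the following map is surjective:
$$H^{q-1}(F_P, \mu_n^{\otimes q}) \to H^{q-1}(F_{P, \pi}, \mu_n^{\otimes q}) \times H^{q-1}(F_{P, \delta}, \mu_n^{\otimes q}).$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be one of the two completions and $\F$ its last residue field. By (\ref{shift}) and (\ref{decomposition}),
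$H^{q-1}(\Lambda, \mu_n^{\otimes q})$ is generated by products of classes of parameters with elements of $H^0(\F, \mu_n)$ or
$H^1(\F, \mu_n^{\otimes 2})$. Every element of the latter group is a corestriction from $\F(\mu_n)$, since $\F$ has
cohomological dimension $1$. So $H^{q-1}(\Lambda, \mu_n^{\otimes q})$ is generated by corestrictions of classes
$$\zeta \cdot (a_1) \cdots (a_{q-1})$$
over $L \otimes_{F_P} \Lambda$, where $L$ is $F_P$ or $F_P(\mu_n)$ and $\zeta \in \mu_n(L)$. By weak approximation, choose elements of $L$
which are close to the $a_i$ over $\Lambda$ and close to $1$ over the other completion. As $q - 1 \geq 1$, this gives a lift which vanishes over
the other completion.
\end{proof}

\section{Patching}
\label{patching}

Let $\PP$ be a finite set of closed points of $X_0$ which contains the nodes and meets every component. We use the
patching fields of (\cite{HHK}). Each component $U$ of $X_0 \setminus \PP$ has a field $F_U$, contained in the completion $F_\eta$ of $F$ at
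the generic point $\eta$ of $U$. A branch $\wp$ is a pair $(P, \eta)$ with $P \in \PP$ in the closure of $\eta$. Its field $F_\wp$ is the
completion of $F_P$ at the prime defining $\eta$, and contains $F_\eta$.

We need two results of Harbater, Hartmann and Krashen. Let $M$ be a finite $\ell$-primary $G_F$-module.
First, there is a long exact Mayer--Vietoris sequence (\cite[Theorem 3.1.3]{HHK})
\begin{equation}
\label{MV}
\cdots \to H^q(F, M) \to \prod_P H^q(F_P, M) \times \prod_U H^q(F_U, M) \to \prod_\wp H^q(F_\wp, M) \to \cdots.
\end{equation}
Second, a class in $H^q(F, M)$ which vanishes over $F_\eta$ vanishes over $F_U$ once $\PP$ is large enough
(\cite[Proposition 3.2.2]{HHK}).

Let $b$ be a power of $\ell$ which kills the roots of unity of $\ell$-power order in $\kappa(P)$ for every node $P$ of $X_0$. It exists
because $\ell \neq p$, and it does not depend on $n$ or $\PP$.

\begin{prop}
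\label{injectivity}
If $\theta \in H^m(\GG_s(F), \mu_{bn}^{\otimes m})$ vanishes over every $F_P$, $P \in \PP$, and every $F_U$, then its reduction modulo $n$ is zero.
\end{prop}

\begin{proof}
The components of $\theta$ lie in groups $H^q(F, \mu_{bn}^{\otimes q})$ with $q \geq m - s \geq 1$. Those with $q \geq 2$ are zero by
(\ref{MV}) and (\ref{two_branches}). A component with $q = 1$ is the boundary of a family $\zeta_\wp \in \mu_{bn}(F_\wp)$. For a branch
$\wp$ at $P$ we have $\mu_{bn}(F_\wp) = \mu_{bn}(F_P) = \mu_{bn}(\kappa(P))$. So we may assume that $\zeta_\wp = 1$ unless $P$ is a node. The
reduction map $\mu_{bn} \to \mu_n$ is the $b$-th power, which kills this family.
\end{proof}

For an extension $E/F$ we write
$$h_E = h_{\GG_s(E)}, \qquad Z_n(E) = Z_n(\GG_s(E)), \qquad Z_n(E/F) = Z_n(\GG_s(E)/\GG_s(F)),$$
all taken with respect to a finite family $B$ in $H^2(\GG_s(F), \mu_e)$.

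Let $E$ be one of $F_\eta$, $F_P^h$, $F_{P, \pi}$ and $F_{P, \delta}$. Then the kernel of $G_E \to G_F$ has order prime to $\ell$. Indeed it is
trivial in the first two cases, and in the last two it is contained in the kernel of $G_E \to \GG_2(\kappa(P))$. By (\ref{comparison}), we
may identify $Z_n(E/F)$ with $Z_n(E)$ for these fields.

\begin{lemma}
\label{weak}
Let $X$ be a finite $\GG_s(F)$-set. The maps
$$h_F(X) \to \prod_\eta h_{F_\eta}(X) \qquad {\rm and} \qquad h_{F_P}(X) \to \prod_\wp h_{F_\wp}(X)$$
are surjective. Here $\eta$ runs over the generic points of $X_0$, and $\wp$ over the branches at $P$.
\end{lemma}

\begin{proof}
By (\ref{open_subgroup}), each target is a sum of groups $K_q/n$, with $q \geq m - s \geq 1$, of completions of an \'etale algebra at
distinct discrete valuations. Apply weak approximation to the entries of symbols.
\end{proof}

\begin{prop}
\label{gluing}
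Let $z_0 \in Z_n(F)$, and let $z_P \in Z_n(F_P/F)$ for $P \in \PP$. Suppose that $z_0$ and $z_P$ have the same image in $Z_n(F_\wp)$ for
every $P \in \PP$ and every branch $\wp$ at $P$. Then there exists $z \in Z_n(F)$ such that \\
$\bullet$ $z = z_P$ in $Z_n(F_P/F)$ for all $P \in \PP$, \\
$\bullet$ $z = z_0$ in $Z_n(F_U/F)$ for all $U$.
\end{prop}

\begin{proof}
Represent $z_P - z_0$ by $y_P \in \bigoplus_X h_{F_P}(X)$, where $X$ runs over the splitting $\GG_s(F)$-sets. For each branch $\wp$ at $P$,
the image of $y_P$ over $F_\wp$ is $\partial \omega_\wp$ for some $\omega_\wp \in \bigoplus_{X' \to X} h_{F_\wp}(X')$. By (\ref{weak}), the
$\omega_\wp$ are the images of a single $\omega_P \in \bigoplus_{X' \to X} h_{F_P}(X')$. Replacing $y_P$ by $y_P - \partial \omega_P$, we may
assume that $y_P$ itself vanishes over all the branches at $P$.

Only finitely many sets $X$ occur in the $y_P$. Apply (\ref{open_subgroup}) to each of them, and apply (\ref{MV}) to the modules induced
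from $\mu_n^{\otimes q}$ on the corresponding \'etale algebras $L$. We obtain $y \in \bigoplus_X h_F(X)$ which maps to $y_P$ over every $F_P$ and
to zero over every $F_U$. Take $z = z_0 + y$.
\end{proof}

\section{Choice of presentations at closed points and codimension zero points}
\label{choice}

Let $0 \leq d \leq m$ and $s = m - d$. Let $F$ be a function field in one variable over a $d$-dimensional local field $K$. A \emph{place} of
$F$ is a closed point of its regular projective curve over $K$. We define the \emph{local fields of $F$} by induction on $d$. They are \\
$\bullet$ the completions $F_\nu$ at the places $\nu$, \\
$\bullet$ if $d \geq 1$, the complete discretely valued extensions of $F_\eta$ which have the same value group and whose residue field is a local
field of $\kappa(\eta)$, where $\eta$ is a generic point of the special fibre of a regular projective model. \\
These are $(d+1)$-dimensional local fields. Every local field of $\kappa(\eta)$ occurs as such a residue field (\cite[Appendice]{Bo}). The fields
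$F_\wp$ of \S\ref{patching} are local fields of $F$.

Let $B$ be a finite family in $H^2(\GG_s(F), \mu_e)$. We say that $\xi \in K_m(F, s)$ is \emph{locally a norm} if
$\xi \in \Phi(Z_n(\Lambda))$ for every local field $\Lambda$ of $F$ and every $n$.

\begin{theorem}
\label{approximation}
Suppose that $\xi \in K_m(F, s)$ is locally a norm, and let $S$ be a finite set of places of $F$. There is a power $c$ of $\ell$ with the following
property. For every $n$ and every family $z_\nu \in Z_{cn}(F_\nu)$, $\nu \in S$, with $\Phi(z_\nu) = \xi$, there exists $z \in Z_n(F)$ such that \\
$\bullet$ $\Phi(z) = \xi$, \\
$\bullet$ $z = z_\nu$ in $Z_n(F_\nu)$ for all $\nu \in S$.
\end{theorem}

\begin{proof}
We use induction on $d$, with $m$ fixed. The case $d = 0$ is (\ref{global_theorem}). Suppose that $d \geq 1$.

\medskip
\noindent
{\bf The model.} By resolution of singularities for excellent surfaces (\cite{Li}), there are a regular projective model $\XX$ of $F$ and a union
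$\Delta \subset \XX$ of regular curves with normal crossings such that \\
$\bullet$ $\Delta$ contains $X_0$ and the closures of the places in $S$, \\
$\bullet$ the components of the members of $B$ extend to $\XX \setminus \Delta$, \\
$\bullet$ the components of $\xi$ are sums of symbols of units on $\XX \setminus \Delta$. \\
At each closed point $P$, choose parameters $\pi, \delta$ such that $\Delta$ is locally defined by $\pi$ or by $\pi\delta$. By (\ref{monomial}), the
restrictions of $B$ and of the classes of $\xi$ to $\GG_s(F_P^h)$ are inflated from $Q_P$. We thus have maps
\begin{equation}
\label{at_P}
Z_n(Q_P) \to Z_n(F_P^h) = Z_n(F_P^h/F) \to Z_n(F_P/F).
\end{equation}
By (\ref{monomial}) and (\ref{comparison}), the induced maps from $Z_n(Q_P)$ to $Z_n(F_{P, \pi})$ and $Z_n(F_{P, \delta})$ are bijective, and so are the
corresponding maps on cohomology.

Let $\PP_0$ be the set of singular points of $\Delta$. Let $\eta$ be a generic point of $X_0$. Then $\kappa(\eta)$ is a function field over a
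$(d-1)$-dimensional local field, and the points of $\PP_0$ in the closure of $\eta$ form a finite set $S_\eta$ of its places. Through (\ref{shift}), the
family $B$ gives a family in $H^2(\GG_{s+1}(\kappa(\eta)), \mu_e)$, and $\xi$ gives an element of $K_m(\kappa(\eta), s+1)$. This element is locally a norm, by
(\ref{comparison}) and the definition of the local fields of $F$. Let $c_\eta$ be the constant given by the induction hypothesis for these data and $S_\eta$.
Let $b$ be as in \S\ref{patching}, and put $c = b \max_\eta c_\eta$. Now let $n$ and the $z_\nu$ be given.

\medskip
\noindent
{\bf The points of $\PP_0$.} We choose $z_P \in Z_{cn}(Q_P)$ with $\Phi(z_P) = \xi$ for each $P \in \PP_0$. The closure of a place $\nu \in S$ meets $X_0$ in a
single point $P \in \PP_0$, and different places give different points. The field $F_\nu$ is then $F_{P, \pi}$ or $F_{P, \delta}$, and we let $z_P$ correspond to
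$z_\nu$. At any other point $P$ of $\PP_0$ we choose $z_P$ arbitrarily. A choice exists because $\xi \in \Phi(Z_{cn}(F_\wp))$ for a branch $\wp$ at $P$.

\medskip
\noindent
{\bf The codimension zero points.} For a branch $\wp = (P, \eta)$, the residue field of $F_\wp$ is the completion $\kappa(\eta)_P$. The map (\ref{shift})
identifies presentations over $F_\eta$ and $F_\wp$ with those for $\GG_{s+1}(\kappa(\eta))$ and $\GG_{s+1}(\kappa(\eta)_P)$, compatibly with restriction. By the
induction hypothesis, there exists $z_\eta \in Z_{bn}(F_\eta)$ with $\Phi(z_\eta) = \xi$ which agrees with $z_P$ in $Z_{bn}(F_\wp)$ for all $P \in S_\eta$. By
(\ref{weak}), there exists $z_0 \in Z_{bn}(F)$ which maps to $z_\eta$ for every $\eta$.

\medskip
\noindent
{\bf The other closed points.} The class $\Phi(z_0) - \xi$ vanishes over every $F_\eta$. So we can choose $\PP \supseteq \PP_0$ as in \S\ref{patching} such that it
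vanishes over every $F_U$. A point $P \in \PP \setminus \PP_0$ has a single branch $\wp$. Let $z_P \in Z_{bn}(Q_P)$ correspond to the image of $z_0$ in
$Z_{bn}(F_\wp)$. Then $\Phi(z_P) = \xi$, since this equality holds over $F_\wp$.

\medskip
Now apply (\ref{gluing}), with $bn$ in place of $n$, to $z_0$ and the images of the $z_P$ under (\ref{at_P}). We obtain $z \in Z_{bn}(F)$ such that
$\Phi(z) - \xi$ vanishes over every $F_P$, $P \in \PP$, and every $F_U$. Moreover $z$ agrees with $z_\nu$ over $F_\nu$ for $\nu \in S$. By (\ref{injectivity}), the
reduction of $z$ modulo $n$ has the required properties.
\end{proof}

\section{The main theorem}
\label{main}

In this section $K$ is an $m$-dimensional local field with $m \geq 1$ and last residue characteristic $p$, and $F$ is a function field in one variable
over $K$. Every local field of $F$ contains the completion of $F$ at a divisorial discrete valuation. So (\ref{thm2}) is a consequence of the following.

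\begin{theorem}
\label{hasse}
Let $B$ be a finite subgroup of $\Br(F)$ of order prime to $p$, and $\xi \in K_m(F)$. If $\xi \in N_m(B_\Lambda)$ for every local field $\Lambda$ of $F$, then
$\xi \in N_m(B)$.
\end{theorem}

\begin{proof}
Let $\ell$ be a prime dividing $|B|$. By (\ref{primary}), $\xi$ is locally a norm for the family $B_\ell$. By (\ref{approximation}) with $d = m$, $s = 0$ and $S$
empty, $\xi \in \Phi(Z_n(F))$ for every $n$. We conclude by (\ref{primary}).
\end{proof}

\begin{theorem}
\label{main_theorem}
Let $D$ be a central simple algebra over $F$ of period $e$ prime to $p$, and $\alpha$ its class in $H^2(F, \mu_e)$. For every $q \geq m$, the sequence
$$0 \to N_q(D) \to K_q(F) \xrightarrow{\ \alpha \,\cdot\ } H^{q+2}(F, \mu_e^{\otimes (q+1)})$$
is exact.
\end{theorem}

\begin{proof}
The sequence is a complex by the projection formula. Let $q = m$ and $\alpha \cdot \xi = 0$. Then $\xi$ is killed by each primary component of $\alpha$. By
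(\ref{local_theorem}) and (\ref{primary}), $\xi \in N_m(D_\Lambda)$ for every local field $\Lambda$ of $F$. So $\xi \in N_m(D)$ by (\ref{hasse}).

For $q > m$ we show that $N_q(D) = K_q(F)$. Since the norm groups form an ideal, we may assume that $q = m + 1$. Let $\xi \in K_{m+1}(F)$. Then
$\alpha \cdot \xi = 0$, because ${\rm cd}_\ell(F) \leq m + 2$ for $\ell \neq p$. The compositum of $F$ and $K((t))$ in $F((t))$ is a function field in one variable over the
$(m+1)$-dimensional local field $K((t))$. By the case just proved, $\xi$ lies in the norm group of $D$ over this compositum, and hence over $F((t))$. The same
is then true of $\{t\} \cdot \xi$, whose residue is $\xi$ up to sign. Residues commute with norms, and the residue field of a finite splitting field of $D$ over $F((t))$
splits $D$. Hence $\xi \in N_{m+1}(D)$.
\end{proof}

\begin{cor}
\label{simultaneous}
Let $F$ be the function field of a curve over a nonarchimedean local field of residue characteristic $p$. Let $D_1, \dots, D_r$ be central simple $F$-algebras of period
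prime to $p$, and $\lambda \in F^*$. If $D_i \cdot (\lambda) = 0$ for all $i$, then $\lambda$ is a product of norms from finite extensions of $F$ which split all the $D_i$.
\end{cor}

\begin{proof}
For $m = 1$, (\ref{local_theorem}) applies to any finite family. Combine it with (\ref{primary}) and (\ref{hasse}).
\end{proof}

Suslin (\cite{Su}) defined a reduced norm $\Nrd : K_2(D) \to K_2(F)$. It commutes with extension of scalars, and its image contains $N_2(D)$.
Over a $3$-dimensional local field the image equals $N_2(D)$, by a theorem of Matsukawa (\cite[Introduction]{Ma}). We use that theorem only in the
implication 4) $\Rightarrow$ 2) below.

\begin{cor}
\label{K2}
Suppose that $m = 2$. Let $D$ be as in (\ref{main_theorem}) and $\xi \in K_2(F)$. The following are equivalent. \\
1) $D \cdot \xi = 0 \in H^4(F, \mu_e^{\otimes 3})$. \\
2) $\xi \in N_2(D)$. \\
3) $\xi$ is a reduced norm from $K_2(D)$. \\
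4) $\xi$ is a reduced norm from $K_2(D \otimes F_\nu)$ for every divisorial discrete valuation $\nu$.
\end{cor}

\begin{proof}
The equivalence of 1) and 2) is (\ref{main_theorem}), and 2) $\Rightarrow$ 3) $\Rightarrow$ 4) is clear. The local fields of $F$ are $3$-dimensional. So 4) implies that
$\xi \in N_2(D_\Lambda)$ for each local field $\Lambda$ of $F$, and 2) follows from (\ref{hasse}).
\end{proof}

\begin{remark}
\label{sharp}
The hypothesis $q \geq m$ in (\ref{main_theorem}) cannot be weakened. We argue as in Merkurjev's example for $q = 1$ (\cite[Remark 5.1]{CTPS}). Let $p$ be odd, and let $D$
be a division algebra of period $2$ and index $4$ over $\Q_p(x)$, as constructed by Jacob and Tignol (\cite[Appendix]{Sa}). Let
$$K = \Q_p((t_1)) \cdots ((t_{m-1})), \qquad F = K(x) \subseteq \Q_p(x)((t_1)) \cdots ((t_{m-1})).$$
For $0 \leq q < m$, put $\xi = 2\{t_{m-q}, \dots, t_{m-1}\} \in K_q(F)$. Then $D \cdot \xi = 0$. Taking residues at the last $q$ variables maps $N_q(D)$ into
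$N_0(D_E)$, where $E = \Q_p(x)((t_1)) \cdots ((t_{m-1-q}))$. Since $D_E$ has index $4$, this group is $4\Z$. But $\xi$ maps to $\pm 2$. So $\xi \notin N_q(D)$.
\end{remark}

\end{document}
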